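\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\vars}{\mathsf{VAR}}
\newcommand{\setL}{\mathcal{L}}
\newcommand{\fam}{\mathcal{S}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\traces}{\mathrm{Tr}}
\newcommand{\X}{\operatorname{\mathbf{X}}}
\newcommand{\Y}{\operatorname{\mathbf{Y}}}
\newcommand{\G}{\operatorname{\mathbf{G}}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\Since}{\mathbin{\mathbf{S}}}
\newcommand{\ctx}[1]{\langle #1\rangle}
\newcommand{\ar}{\mathit{ar}}
\newcommand{\hyp}{\mathit{hyp}}
\newcommand{\fwd}{\mathit{fwd}}
\newcommand{\bwd}{\mathit{bwd}}
\newcommand{\same}{\mathit{same}}
\newcommand{\setof}{\mathit{set}}
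\newcommand{\then}{\triangleright}
\newcommand{\ghltl}{\textup{GHyLTL$_{\mathrm{S+C}}$}\xspace}
\newcommand{\hltls}{\textup{HyperLTL$_{\mathrm{S}}$}\xspace}
\newcommand{\hltlc}{\textup{HyperLTL$_{\mathrm{C}}$}\xspace}

\title{The Complexity of Generalized HyperLTL\\ with Stuttering and Contexts: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Regaud and Zimmermann showed that satisfiability for generalized HyperLTL with stuttering and contexts is $\Sigma^1_1$-complete, and that model-checking and finite-state satisfiability are polynomial-time equivalent to truth in second-order arithmetic. Either stuttering or contexts suffices for the lower bounds.

We derive all of these results from two short translations, one into arithmetic and one out of it. The proof needs no prenex normal form for the generalized logic and no temporal construction for multiplication, and the reductions for stuttering and for contexts differ in a single one-line subformula. It also shows that one proposition and one fixed transition system with two vertices are enough for hardness.
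\end{abstract}

\section{Introduction}

Information-flow policies compare several executions of a system, so they are hyperproperties~\cite{CS10} rather than trace properties. HyperLTL~\cite{CFKMRS14} specifies them by quantifying over traces, which are then read in lockstep. Bozzelli, Peron, and S\'anchez~\cite{BPS21} proposed two ways of leaving the lockstep.
\begin{itemize}
\item In HyperLTL with stuttering (\hltls), a step takes each trace to the next position at which one of a given set of LTL formulas changes its truth value.
\item In HyperLTL with contexts (\hltlc), a step advances only a selected set of traces.
\end{itemize}
The logic \ghltl of Bombardelli, Bozzelli, S\'anchez, and Tonetta~\cite{BBST24} has both features, as well as past operators and unrestricted nesting of quantifiers.

Regaud and Zimmermann~\cite{RZ} determined the complexity of the three main decision problems for these logics (see Table~\ref{tab:results}). For satisfiability, they move quantifiers out of temporal operators with the help of auxiliary traces, construct a countable model, and arithmetize Skolem functions and expansions of formulas. Hardness is inherited from HyperLTL~\cite{FKTZ}. For model-checking, they arithmetize the semantics a second time, and they implement addition and multiplication once with stuttering and once with contexts. The two multiplications, based on periodic traces, are the most intricate steps. For finite-state satisfiability, they force all required traces into the model using further marker propositions. Their later work on asynchronous HyperLTL~\cite{RZ26} again treats satisfiability through Skolem functions and expansions. We know of no other proof of the results in the table.

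\begin{table}[ht]
\centering
\caption{The results of~\cite{RZ} proved here. Each holds for \ghltl, \hltls, and \hltlc, under polynomial-time many-one reductions.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
Problem & Complexity & Proof\\
\midrule
Satisfiability & $\Sigma^1_1$-complete & Thm.~\ref{thm:sat}\\
Model-checking & equivalent to truth in second-order arithmetic & Thm.~\ref{thm:mc}\\
Finite-state satisfiability & equivalent to truth in second-order arithmetic & Thm.~\ref{thm:fss}
\end{tabular}
\end{table}

\subsection*{Our Contributions}

We give a shorter proof of the whole table. The idea is to let the set quantifiers of arithmetic range over a family of sets that need not be the full powerset, and to make the translations correct in that generality. One translation in each direction then serves all three problems.

First, we translate \ghltl into arithmetic so that set quantifiers are used for traces and for nothing else (Section~\ref{sec:up}). Countable models then follow from the L\"owenheim--Skolem theorem, wherever the quantifiers of the sentence are placed. The three upper bounds correspond to three ranges for the set quantifiers.

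Second, we translate arithmetic into \hltls and \hltlc (Section~\ref{sec:low}). Numbers are written in unary, so that a difference is a set difference. Asynchronicity is then needed only to test whether two blocks of ones have equal length. Multiplication is eliminated beforehand by three classical definitions, which we verify. The translation is correct whenever all finite sets are available, and one line of HyperLTL ensures that they are. Hence the same sentence gives all three lower bounds, and we do not even need the $\Sigma^1_1$-hardness of HyperLTL.

The lower bounds also become slightly stronger, as we use one proposition and a fixed system with two vertices. In the reduction for \hltls in~\cite{RZ}, both the set of propositions and the system grow with the input.

Several ingredients come from earlier work. The clauses of our first translation resemble those used for model-checking in~\cite{RZ}, where, however, whole assignments are coded by sets. First-order translations of HyperLTL appear in~\cite{FZ17,BF25}, countable models for HyperLTL in~\cite{FZ17}, and the coding of such a model by a single second-order object in~\cite{FKTZ}. Shifting one trace against another by stuttering or contexts already underlies the lower bounds in~\cite{BPS21,RZ}. The definition of multiplication from addition and set quantifiers goes back to work of Tarski and R.~M.~Robinson~\cite{TMR53,Rob58}; see~\cite[Section~4.1]{Cam18} for a recent account. Finally, obtaining all traces from all finite prefixes by taking limits is the approach to finite-state satisfiability of~\cite{RZ}; Mittal~\cite{Mit26} uses it for closed models of HyperLTL.

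\section{Preliminaries}

Let $\ap$ be a nonempty finite set of propositions. A \emph{trace} is a word $\sigma\in(2^\ap)^\omega$, with positions numbered from $0$. A \emph{transition system} $\TS$ is a finite directed graph without dead ends, together with a nonempty set of initial vertices and a label from $2^\ap$ for each vertex. We write $\traces(\TS)$ for the set of label sequences of infinite paths that start in an initial vertex.

\subsection{LTL with Past and Stuttering}

PLTL formulas are built from propositions using $\neg$, $\vee$, next ($\X$), until ($\U$), yesterday ($\Y$), and since ($\Since$). They are evaluated at positions of a trace as usual, with $\Y\theta$ false at position $0$.

Let $\Gamma$ be a finite set of PLTL formulas. A position $i$ of a trace is a \emph{proper $\Gamma$-changepoint} if $i=0$ or some $\theta\in\Gamma$ has different truth values at $i-1$ and $i$. It is a \emph{$\Gamma$-changepoint} if it is a proper one or no proper one comes after it. In particular, every position is an $\emptyset$-changepoint.

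\subsection{Generalized HyperLTL with Stuttering and Contexts}

The formulas of \ghltl are
\[
\phi ::= p_x \mid \neg\phi \mid \phi\vee\phi \mid \ctx{C}\phi \mid \X_\Gamma\phi \mid \phi\U_\Gamma\phi \mid \Y_\Gamma\phi \mid \phi\Since_\Gamma\phi \mid \exists x.\phi \mid \forall x.\phi .
\]
Here $p\in\ap$, $x$ is a trace variable, and the \emph{context} $C$ is a nonempty finite set of trace variables. We write $\vars$ for the set of variables of the sentence under consideration. The other Boolean connectives and $\G_\Gamma$ (always) are the usual abbreviations, and we omit the index $\Gamma=\emptyset$.

An \emph{assignment} $\Pi$ is a partial function that maps variables to pairs $(\sigma,i)$ of a trace and a \emph{pointer} $i\in\nats$. A \emph{forward $(\Gamma,C)$-step} moves the pointer of every $x\in C$ in the domain of $\Pi$ to the least strictly greater $\Gamma$-changepoint of its trace. A \emph{backward $(\Gamma,C)$-step} moves these pointers to the greatest strictly smaller one, and is undefined if one of them is $0$.\footnote{Other conventions for when a backward step is undefined, such as that of~\cite{BBST24}, only alter a first-order side condition in the formula $\bwd$ of Lemma~\ref{lem:ar}.} Given $\Gamma$ and $C$, let $\Pi_n$ and $\Pi_{-n}$ be the results of $n$ forward and $n$ backward steps. For a nonempty set $\setL$ of traces, $(\setL,\Pi,C)$ satisfies
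\begin{itemize}
\item $p_x$ if $\Pi(x)=(\sigma,i)$ with $p\in\sigma(i)$;
\item $\ctx{C'}\psi$ if $(\setL,\Pi,C')\models\psi$;
\item $\X_\Gamma\psi$ if $(\setL,\Pi_1,C)\models\psi$;
\item $\psi_1\U_\Gamma\psi_2$ if, for some $n\ge0$, $(\setL,\Pi_n,C)\models\psi_2$ and $(\setL,\Pi_k,C)\models\psi_1$ for all $0\le k<n$;
\item $\exists x.\psi$ (resp.\ $\forall x.\psi$) if $(\setL,\Pi[x\mapsto(\sigma,0)],C)\models\psi$ for some (resp.\ every) $\sigma\in\setL$.
\end{itemize}
The Boolean cases are standard. The clauses for $\Y_\Gamma$ and $\Since_\Gamma$ are those for $\X_\Gamma$ and $\U_\Gamma$ with $\Pi_{-1},\Pi_{-n},\Pi_{-k}$, which must be defined, in place of $\Pi_1,\Pi_n,\Pi_k$. For a sentence $\phi$, we write $\setL\models\phi$ if $(\setL,\emptyset,\vars)\models\phi$, and $\TS\models\phi$ if $\traces(\TS)\models\phi$.

Both \hltls and \hltlc consist of prenex formulas without past operators, also inside the indices $\Gamma$. The former disallows context operators, and the latter allows only $\Gamma=\emptyset$. HyperLTL is their intersection.

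\emph{Satisfiability} asks whether a given sentence $\phi$ has a nonempty model $\setL$. \emph{Model-checking} asks whether $\TS\models\phi$ for given $\TS$ and $\phi$. \emph{Finite-state satisfiability} asks whether $\TS\models\phi$ for some $\TS$.

\subsection{Arithmetic and Complexity Classes for Undecidable Problems}

Formulas of arithmetic use $0,1,+,\cdot,=,<,\in$, number variables (lower case), and set variables (upper case). A formula without set quantifiers is \emph{first-order}. For a nonempty family $\fam\subseteq 2^\nats$, we write $(\nats,\fam)\models\phi$ if $\phi$ holds when its set quantifiers range over $\fam$. \emph{Truth in second-order arithmetic} is the case $\fam=2^\nats$. A formula is \emph{existential} if it has the form $\exists A_1\cdots\exists A_k.\chi$ with $\chi$ first-order, and $\Sigma^1_1$ is the class of sets of numbers defined by existential formulas.

Apart from K\H{o}nig's lemma, we use only the following textbook facts (see~\cite{Rogers,Hodges}).
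\begin{enumerate}
\item[(F1)] Finite objects, such as finite sequences and transition systems, can be coded by numbers of polynomial bit length so that all decidable relations between them are first-order definable. Every number is denoted by a term whose length is linear in its bit length.
\item[(F2)] The set of true existential sentences is $\Sigma^1_1$-complete under polynomial-time reductions. (For hardness, substitute the input into the defining formula. For membership, guess the sets $A_i$ and the set of first-order sentences true of them, and check Tarski's truth conditions.)
\item[(F3)] (L\"owenheim--Skolem.) Every countable subset of a structure with a countable signature lies in a countable elementary substructure.
\end{enumerate}
Formulas are represented as strings. Remark~\ref{rem:size} covers the representation with shared subformulas.

\section{Countable Models for \ghltl}
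\label{sec:up}

In this section, we write down the semantics of \ghltl in arithmetic. Temporal operators and context operators never change the traces. They only change a finite amount of data, so number quantifiers suffice for them.

Let $\ap=\{p_0,\dots,p_{m-1}\}$. For the upper bounds, we identify a trace $\sigma$ with the set $\{m\cdot i+k \mid p_k\in\sigma(i)\}$. This is a bijection between traces and subsets of $\nats$.

\begin{lem}\label{lem:ar}
From a \ghltl sentence $\phi$ one can compute in polynomial time a sentence $\ar(\phi)$ of arithmetic such that, for every nonempty set $\setL$ of traces, $\setL\models\phi$ if and only if $(\nats,\setL)\models\ar(\phi)$.
\end{lem}

\begin{proof}
Spelling out the semantics of a PLTL formula $\theta$ gives a first-order formula $\theta(S,i)$ stating that $\theta$ holds at position $i$ of the trace $S$. For instance, $p_k(S,i)$ is $m\cdot i+k\in S$, and $(\theta_1\U\theta_2)(S,i)$ is $\exists j\ge i.\,\theta_2(S,j)\wedge\forall l.\,(i\le l<j\to\theta_1(S,l))$. So the proper $\Gamma$-changepoints and the $\Gamma$-changepoints are defined by the first-order formulas
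\begin{align*}
\mathit{pcp}_\Gamma(S,i) &:= i=0\vee\bigvee\nolimits_{\theta\in\Gamma}\big(\theta(S,i)\leftrightarrow\neg\theta(S,i-1)\big),\\
\mathit{cp}_\Gamma(S,i) &:= \mathit{pcp}_\Gamma(S,i)\vee\neg\exists j>i.\,\mathit{pcp}_\Gamma(S,j).
\end{align*}

Take a set variable $S_x$ for each $x\in\vars$, and let $\bar S$ be the tuple of these variables. A \emph{state} is a number $s$ coding a context $C$ and a partial function $\pi\colon\vars\to\nats$. Together with $\bar S$, it describes the assignment $x\mapsto(S_x,\pi(x))$ on the domain of $\pi$. By (F1), the following relations between states $s$ and $s'$ are first-order definable with parameters $\bar S$.
\begin{itemize}
\item $\mathit{ctx}_C$: the state $s'$ is $s$ with its context replaced by $C$.
\item $\mathit{reset}_x$: the state $s'$ is $s$ with $\pi(x)$ set to $0$.
\item $\fwd^n_\Gamma$, where $n$ may be a variable: there is a sequence $s=s_0,\dots,s_n=s'$ of states with the same context $C$ and the same domain $D$ such that, from each state to the next, the pointer of every $x\in C\cap D$ moves to the least greater $i$ with $\mathit{cp}_\Gamma(S_x,i)$, and the other pointers stay.
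\item $\bwd^n_\Gamma$: the same with ``greatest smaller'', where such an $i$ is required to exist.
\end{itemize}
Each relation $R$ in this list admits at most one $s'$ for a given $s$. Let $R\then\chi$ abbreviate $\exists s'.\,R(s,s')\wedge\exists s.\,(s=s'\wedge\chi)$. This says that the update $R$ is defined and that $\chi$ holds after it. For each subformula $\psi$ of $\phi$, define $\psi^*$, with free variables among $\bar S$ and $s$, by
\begin{align*}
(p_x)^* &:= p(S_x,\pi(x)), &
(\ctx{C}\psi)^* &:= \mathit{ctx}_C\then\psi^*,\\
(\neg\psi)^* &:= \neg\psi^*, &
(\X_\Gamma\psi)^* &:= \fwd^1_\Gamma\then\psi^*,\\
(\psi_1\vee\psi_2)^* &:= \psi_1^*\vee\psi_2^*, &
(Qx.\psi)^* &:= QS_x.\,(\mathit{reset}_x\then\psi^*)\quad\text{for } Q\in\{\exists,\forall\},
\end{align*}
where $\pi(x)$ is read off $s$, and by
\[
(\psi_1\U_\Gamma\psi_2)^* := \exists n.\,(\fwd^n_\Gamma\then\psi_2^*)\wedge\forall k<n.\,(\fwd^k_\Gamma\then\psi_1^*).
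\]
For $\Y_\Gamma$ and $\Since_\Gamma$, use $\bwd$ instead of $\fwd$.

Each clause restates the corresponding clause of the semantics. So, by induction, whenever $\bar S$ and $s$ describe $\Pi$ and $C$, and $\Pi$ is defined on the free variables of $\psi$,
\[
(\setL,\Pi,C)\models\psi \quad\text{if and only if}\quad (\nats,\setL)\models\psi^*(\bar S,s).
\]
Let $\ar(\phi):=\exists\bar S.\,\exists s.\,(s=s_{\mathrm{init}}\wedge\phi^*)$, where $s_{\mathrm{init}}$ codes the context $\vars$ and the empty function. This state describes the empty assignment whatever $\bar S$ is, and $\setL$ is nonempty, so $\ar(\phi)$ is as required. The auxiliary formulas have polynomial length, and each clause uses the translation of each immediate subformula once. Hence the construction takes polynomial time.
\end{proof}

\begin{thm}\label{thm:countable}
Every satisfiable \ghltl sentence has a countable model.
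\end{thm}

\begin{proof}
Let $\setL\models\phi$. View $(\nats,\setL)$ as a two-sorted structure and $\ar(\phi)$ as a sentence of its two-sorted first-order language. By (F3), there is a countable elementary substructure containing $\nats$ and some element of $\setL$. It has the form $(\nats,\setL_0)$ with $\emptyset\ne\setL_0\subseteq\setL$. Applying Lemma~\ref{lem:ar} to $\setL$ and to $\setL_0$ gives $\setL_0\models\phi$.
\end{proof}

\section{Arithmetic in \hltls and \hltlc}
\label{sec:low}

In this section, we construct the reduction behind all lower bounds. We begin by removing multiplication. Call a formula of arithmetic \emph{additive} if it is built with $\neg$, $\vee$, and $\exists$ from atoms $a+b=c$ and $a\in A$, where $a,b,c,A$ are variables.

\begin{lem}\label{lem:mult}
From a sentence $\phi$ of arithmetic one can compute in polynomial time an additive sentence $\phi^+$ that has the same truth value as $\phi$ in $(\nats,\fam)$ whenever $\fam$ contains all finite sets.
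\end{lem}

\begin{proof}
The formula $\exists c.\,a+c=b$ defines $a\le b$, from which $=$, $<$, $0$, and $1$ are first-order definable. Nested terms are removed by naming each subterm with an existentially quantified number variable. So it suffices to define $a\cdot b=c$ by one fixed additive formula. With $f(n)=n(n+1)$, we have in $(\nats,\fam)$:
\begin{align}
d\mid n &\iff \forall A.\ \big(n\in A\wedge\forall k.\,(k+d\in A\to k\in A)\big)\to 0\in A, \label{eq:div}\\
f(n)=m &\iff \forall k.\ \big(m\mid k\leftrightarrow(n\mid k\,\wedge\,n+1\mid k)\big), \label{eq:lcm}\\
a\cdot b=c &\iff f(a+b)=f(a)+f(b)+c+c. \label{eq:prod}
\end{align}
In \eqref{eq:div}, the least set satisfying the premise is $\{n,n-d,n-2d,\dots\}\cap\nats$. It is finite, hence in $\fam$, and it contains $0$ exactly if $n$ is a multiple of $d$. For \eqref{eq:lcm}, the common multiples of the coprime numbers $n$ and $n+1$ are the multiples of $n(n+1)$, and a natural number is determined by its multiples. Both arguments include the cases $d=0$ and $n=0$. Finally, \eqref{eq:prod} holds because $f(a+b)=f(a)+f(b)+2ab$.
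\end{proof}

The temporal formulas below mention only one proposition $p$. Deleting all other propositions from a set of traces, or from the labels of a transition system, does not affect their truth. So, for the lower bounds, we assume $\ap=\{p\}$ and write traces as binary words, with $1=\{p\}$ and $0=\emptyset$.

The next lemma is the only place where the reduction uses stuttering or contexts.

\begin{lem}\label{lem:same}
Let $u$ and $y$ be distinct variables bound to $0^{a+1}1^e0^\omega$ and $0\,1^b0^\omega$, where $a,e,b\ge0$, with both pointers at $0$. In the context $\vars$, each of the following formulas holds if and only if $e=b$:
\begin{align*}
\same_{\mathrm S}(u,y) &:= \X_{\{p\}}\G(p_u\leftrightarrow p_y),\\
\same_{\mathrm C}(u,y) &:= \ctx{\{u\}}\big(\neg p_u\U\ctx{\{u,y\}}\G(p_u\leftrightarrow p_y)\big).
\end{align*}
\end{lem}

\begin{proof}
On a trace that begins with $0$, the operator $\X_{\{p\}}$ moves the pointer from position $0$ to the first $1$, or to position $1$ if the trace is $0^\omega$. In either case, the remaining suffixes of our two traces are $1^e0^\omega$ and $1^b0^\omega$, and $\same_{\mathrm S}$ states that they are equal.

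The formula $\same_{\mathrm C}$ states that the trace of $u$ is obtained from the trace of $y$ by prepending $k$ zeros, for some $k\ge0$. If so, counting ones gives $e=b$. Conversely, if $e=b$, take $k=a$.
\end{proof}

We represent the number $n$ by the \emph{numeral} $0\,1^n0^\omega$, whose second $0$ is at position $n+1$. Accordingly, an arbitrary trace $\sigma$ represents the set $\setof(\sigma)=\{n\mid\sigma(n+1)=1\}$. Let $\setof(\setL)=\{\setof(\sigma)\mid\sigma\in\setL\}$. Call $\setL$ \emph{rich} if it contains every trace with finitely many ones.

\begin{lem}\label{lem:hyp}
Fix one of the logics \hltls and \hltlc. From a sentence $\phi$ of arithmetic one can compute in polynomial time a sentence $\hyp(\phi)$ of that logic such that:
\begin{enumerate}
\item[(a)] If $\phi$ is true, then $\{0,1\}^\omega\models\hyp(\phi)$.
\item[(b)] If $\setL\models\hyp(\phi)$, then $\setL$ is rich and $(\nats,\setof(\setL))\models\phi$.
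\end{enumerate}
\end{lem}

\begin{proof}
Let $\same$ be the formula of Lemma~\ref{lem:same} that belongs to the chosen logic. We reuse the variables of arithmetic as trace variables and define a translation $h$ of additive formulas. It commutes with $\neg$ and $\vee$, and
\begin{align*}
h(\exists A.\psi) &:= \exists A.\ h(\psi),\\
h(\exists a.\psi) &:= \exists a.\ \neg p_a\wedge\X(p_a\U\G\neg p_a)\wedge h(\psi),\\
h(a\in A) &:= \X\big(p_a\U(\neg p_a\wedge p_A)\big),\\
h(a+b=c) &:= \exists u.\ \G(p_a\to p_c)\wedge\G\big(p_u\leftrightarrow(p_c\wedge\neg p_a)\big)\wedge\same(u,b),
\end{align*}
where $u$ is fresh.

Let $\setL$ be rich. Bind the free number variables of $\psi$ to numerals and its free set variables to traces in $\setL$, with all pointers at $0$. We claim that $h(\psi)$ holds over $\setL$ in the context $\vars$ if and only if $\psi$ holds in $(\nats,\setof(\setL))$ for the represented numbers and sets. The proof is by induction on $\psi$, where the connectives and set quantifiers are immediate.
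\begin{itemize}
\item The guard in $h(\exists a.\psi)$ holds exactly for numerals, and $\setL$ contains all of them.
\item The formula $h(a\in A)$ inspects the trace of $A$ at the second $0$ of the numeral of $a$, that is, at position $a+1$.
\item In $h(a+b=c)$, the first conjunct says $a\le c$. Given this, the second says that $u$ is bound to $0^{a+1}1^{c-a}0^\omega$, which belongs to $\setL$. By Lemma~\ref{lem:same}, the third then says $c-a=b$. The variables $a,b,c$ need not be distinct for this argument.
\end{itemize}
Since $\setof(\setL)$ contains all finite sets, the claim and Lemma~\ref{lem:mult} give
\begin{equation}\label{eq:rich}
\setL\models h(\phi^+)\iff(\nats,\setof(\setL))\models\phi\qquad\text{for every rich }\setL.
\end{equation}

Next, consider the HyperLTL sentence
\[
\alpha:=\exists w.\forall x.\exists y.\exists z.\ \neg p_y\wedge p_z\wedge\G\big(\neg p_w\wedge(p_x\leftrightarrow\X p_y)\wedge(p_x\leftrightarrow\X p_z)\big).
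\]
It says that the model contains $0^\omega$, and that it contains $0\sigma$ and $1\sigma$ whenever it contains $\sigma$. So $\{0,1\}^\omega$ satisfies $\alpha$, and every model of $\alpha$ is rich. By \eqref{eq:rich} and $\setof(\{0,1\}^\omega)=2^\nats$, the sentence $\alpha\wedge h(\phi^+)$ has properties (a) and (b).

No quantifier of this sentence lies in the scope of a temporal or context operator, and binding an unused variable does not affect a formula without past operators. Thus the usual prenexing rules apply over nonempty sets of traces. They yield, in polynomial time, an equivalent prenex sentence $\hyp(\phi)$, which belongs to the chosen logic.
\end{proof}

\section{\ghltl Satisfiability}

We now apply the two translations. In each of the following theorems, it suffices to prove the upper bound for \ghltl and the lower bound for its two fragments.

\begin{thm}\label{thm:sat}
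Satisfiability for each of \ghltl, \hltls, and \hltlc is $\Sigma^1_1$-complete under polynomial-time reductions.
\end{thm}

\begin{proof}
For the upper bound, fix a first-order definable bijection $\mathit{pair}\colon\nats^2\to\nats$. The nonempty countable families of sets are exactly the families $\{Z_n\mid n\in\nats\}$ with $Z\subseteq\nats$, where $Z_n=\{i\mid\mathit{pair}(n,i)\in Z\}$. In $\ar(\phi)$, replace every set quantifier $QS$ by a number quantifier $Qn_S$, and every atom $t\in S$ by $\mathit{pair}(n_S,t)\in Z$. The result is a first-order formula $\chi(Z)$. By Lemma~\ref{lem:ar}, it states that $\{Z_n\mid n\in\nats\}\models\phi$. By Theorem~\ref{thm:countable}, $\phi$ is satisfiable if and only if $\exists Z.\chi(Z)$ is true. So satisfiability is in $\Sigma^1_1$ by (F2).

For the lower bound, let $\phi$ be an existential sentence of arithmetic. If $\phi$ is true, then $\hyp(\phi)$ is satisfiable by Lemma~\ref{lem:hyp}(a). If $\hyp(\phi)$ has a model $\setL$, then by Lemma~\ref{lem:hyp}(b) some sets in $\setof(\setL)$ satisfy the first-order part of $\phi$, so $\phi$ is true. Hardness follows from (F2).
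\end{proof}

\section{Model-Checking \ghltl}

Let $\TS_2$ be the system with two vertices, labeled $\emptyset$ and $\{p\}$, in which both vertices are initial and all four edges are present. Then $\traces(\TS_2)=\{0,1\}^\omega$.

\begin{thm}\label{thm:mc}
Model-checking for each of \ghltl, \hltls, and \hltlc is polynomial-time equivalent to truth in second-order arithmetic. The lower bound holds for the fixed system~$\TS_2$.
\end{thm}

\begin{proof}
For the upper bound, let $\mathit{trace}(t,S)$ say that there is a function from $\nats$ to the vertices of the system coded by the number $t$ that starts in an initial vertex, follows the edges, and has the label sequence $S$. Coding the function by its graph and using (F1), this is a formula of second-order arithmetic. Let $\mathit{mc}_\phi(t)$ be $\ar(\phi)$ with every set quantifier restricted to the sets $S$ that satisfy $\mathit{trace}(t,S)$. If $t$ codes $\TS$, then Lemma~\ref{lem:ar} shows that $\TS\models\phi$ if and only if $\mathit{mc}_\phi(t)$ is true. The reduction substitutes a term for the code of $\TS$.

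For the lower bound, Lemma~\ref{lem:hyp} with $\setL=\{0,1\}^\omega$ shows that a sentence $\phi$ of arithmetic is true if and only if $\TS_2\models\hyp(\phi)$.
\end{proof}

\section{\ghltl Finite-state Satisfiability}

The last problem needs one more observation: a finite system with a rich set of traces has all traces.

\begin{thm}\label{thm:fss}
Finite-state satisfiability for each of \ghltl, \hltls, and \hltlc is polynomial-time equivalent to truth in second-order arithmetic.
\end{thm}

\begin{proof}
For the upper bound, $\phi$ has a finite-state model if and only if the sentence
\[
\exists t.\ \text{``$t$ codes a transition system over $\ap$''}\wedge\mathit{mc}_\phi(t)
\]
is true, with $\mathit{mc}_\phi$ as in the previous proof.

For the lower bound, let $\phi$ be a sentence of arithmetic. If it is true, then $\TS_2\models\hyp(\phi)$. Conversely, let $\TS\models\hyp(\phi)$ and let $\sigma\in\{0,1\}^\omega$. By Lemma~\ref{lem:hyp}(b), $\traces(\TS)$ is rich, so every finite prefix of $\sigma$ labels a path of $\TS$ that starts in an initial vertex. These paths form an infinite, finitely branching tree, and K\H{o}nig's lemma gives $\sigma\in\traces(\TS)$. Hence $\traces(\TS)=\{0,1\}^\omega$, and $\phi$ is true by Lemma~\ref{lem:hyp}(b).
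\end{proof}

\begin{rem}\label{rem:size}
In~\cite{RZ}, the size of a formula is its number of distinct subformulas, which corresponds to representing it as a directed acyclic graph (DAG). The theorems hold for either representation, on either side of the reductions.

Indeed, Lemma~\ref{lem:ar} builds one formula $\psi^*$ per subformula $\psi$. It also needs only one formula $\theta(S_x,i)$ per PLTL subformula $\theta$ and variable $x$, if $i$ is rebound in the same way as $s$. So it maps DAGs to DAGs in polynomial time.

Moreover, a standard argument turns a DAG for a sentence of arithmetic into a string with the same truth value in polynomial time. Push negations to the atoms, which at most doubles the size, and let $d$ be the number of nodes. A position $P$ of the evaluation game consists of a node and values for all variables. There are formulas of polynomial length $M_\exists(P,P')$ and $M_\forall(P,P')$ for the moves of the two players, where a player who is not to move must pass, and $W(P)$ for ``$P$ is at a true literal''. For any position $P_0$ at the root, the sentence is true if and only if
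\[
\exists P_1.\,\big(M_\exists(P_0,P_1)\wedge\forall P_2.\,\big(M_\forall(P_1,P_2)\to\cdots W(P_{2d})\cdots\big)\big).
\]
This conversion can be applied to the output of the upper-bound reductions and to the input of $\hyp$.
\end{rem}

\section{Conclusion}

We have reproved the classification of Regaud and Zimmermann from Lemmas~\ref{lem:ar} and~\ref{lem:hyp}. Over a rich set of traces, each of the three logics can simulate arithmetic with set quantifiers ranging over those traces, and can be simulated by it. This accounts for the gap between the problems. Satisfiability lets us choose the range of the set quantifiers, and a countable one always suffices. A finite transition system that supplies all finite sets has to supply all sets.

The upper bounds apply to every fragment of \ghltl. Our hardness proof needs one of the two formulas of Lemma~\ref{lem:same}, so for HyperLTL itself, and for the simple fragments discussed in~\cite{RZ}, $\Sigma^1_1$-hardness still rests on~\cite{FKTZ}.

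\end{document}
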